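\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{recalledthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Afrak}{\mathfrak{A}}
\newcommand{\Cfrak}{\mathfrak{C}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
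\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Lipschitz Stable Phase Retrieval from Gabor Frames]{Lipschitz Stability and Cheeger Bounds for Phase Retrieval from Gabor Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local Lipschitz stability, in the natural $L^2$- and $\ell^2$-norms, for the recovery of a complex signal on $\R^d$ from the magnitudes of its Gabor transform on a separated set. Every separated set of lower Beurling density greater than $2$ has an arbitrarily small perturbation on which all finite sums of time-frequency shifted Hermite functions are recovered stably, against all competitors in $L^2(\R^d)$. Below density $2$, none of them is. Above density $4$, the perturbation can be chosen so that the real Cheeger theory of F\"uhr and Getter has a complex counterpart for all signals with a doubling spectrogram. Their stability constant is comparable to the inverse square root of the algebraic connectivity of a graph computed from the measurements, and it is finite precisely when the kernel Cheeger constant is positive. Neither density depends on the dimension.
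\end{abstract}
\maketitle

\noindent\textbf{\small Keywords:} {\small Phase Retrieval; Gabor Frames; Fock Space; Beurling Density; Cheeger Inequality}

\noindent\textbf{\small 2020 Mathematics Subject Classification:} {\small 42C15; 30H20; 46E22; 94A12; 94A20}

\section{Introduction}\label{sec:intro}

A ptychographic experiment moves a probe across an object and records diffraction intensities at isolated positions and frequencies. In the standard model, the data are the magnitudes of a short-time Fourier transform on a separated subset of phase space. One would like to know for which sets, and for which signals, an error in these data causes at most a proportional error in the reconstruction.

We take a Gaussian probe and pass to the Fock space. Put $\varphi(z)=\frac{\pi}{2}|z|^2$ on $\C^d$, and write $\wt F=Fe^{-\varphi}$ for entire $F$. The Bargmann transform is a unitary map $f\mapsto F$ from $L^2(\R^d)$ onto
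\[
\Fock=\bigl\{F\text{ entire}:\ \norm{F}:=\|\wt F\|_{L^2(\C^d)}<\infty\bigr\},
\]
and $|\wt F(x-i\xi)|$ is the magnitude of the Gabor transform of $f$ at $(x,\xi)$; see \cite[Section~3.4]{Gro}. Let $\Lambda\subset\C^d$ be \emph{separated}, i.e., distances between distinct points are bounded away from zero. Its lower Beurling density is
\[
D^-(\Lambda)=\liminf_{r\to\infty}\,\inf_{a\in\C^d}\frac{\#(\Lambda\cap B(a,r))}{|B_r|},\qquad |B_r|=\frac{(\pi r^2)^d}{d!}.
\]
In this normalization, density equals redundancy. The \emph{local stability constant} $C_\Lambda(F)$ of $0\ne F\in\Fock$ is the least $C\le\infty$ with
\begin{equation}\label{eq:stab}
\inf_{\alpha\in\T}\norm{F-\alpha G}\le C\,\bigl\||\wt F|-|\wt G|\bigr\|_{\ell^2(\Lambda)}\qquad\text{for all }G\in\Fock.
\end{equation}

There are several obstructions to \eqref{eq:stab}. For a frame of an infinite-dimensional space, the stability constant is unbounded \cite{CCD,AG}, and even infinite on a dense set \cite{AAFG}. On a lattice, uniqueness fails at every density \cite{AW,GL}. The existence of a separated uniqueness set was established only recently \cite{DGLT}.

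Over the real field, the stable signals are understood completely. Let $\Hcal\subset L^2(X)$ be a reproducing kernel Hilbert space (RKHS) with orthogonal projection $K$, and let $P_S$ denote multiplication by $\mathbf 1_S$. The \emph{kernel Cheeger constant} of $F\in\Hcal$ is
\[
\Cfrak_F=\inf_S\frac{\norm{[K,P_S]F}^2}{\norm{P_SF}^2\wedge\norm{P_{S^c}F}^2}\in[0,1],
\]
where $S$ runs over the sets with nonzero denominator. Define $C(F)$ as in \eqref{eq:stab}, with the norm of $L^2(X)$ on both sides.

\begin{recalledthm}[F\"uhr--Getter \cite{FG}]
Every phase retrievable $0\neq F\in\Hcal$ satisfies $C(F)\ge(\Cfrak_F^{-1}-1)^{1/2}$. If $\Hcal$ is real, then also $C(F)\le 2(\Cfrak_F^{-1}-1)^{1/2}+1$.
\end{recalledthm}

The upper bound rests on the fact that a sign pattern is the same thing as a cut, and \cite{FG} gives no upper bound in terms of $\Cfrak_F$ over $\C$. We prove upper bounds for complex Gabor frames, for the following two classes of signals.

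\begin{definition}\label{def:classes}
A continuous function $\Phi\not\equiv0$ on $\C^d$ is \emph{$M$-doubling} if
\[
\sup_{B(z,2)}|\Phi|\le M\sup_{B(z,1)}|\Phi|\qquad\text{for all }z\in\C^d.
\]
We call $F\in\Fock$ \emph{tame} if $F$ is $M$-doubling for some $M$, and \emph{$M$-moderate} if $\wt F$ is $M$-doubling.
\end{definition}

The suprema of an $M$-doubling function over $B(z,1)$ and $B(z',1)$ differ by a factor of at most $M^{1+|z-z'|}$.

\begin{example}\label{ex:classes}
Finite sums of time-frequency shifted Hermite functions correspond to exponential polynomials $\sum_jP_j(z)e^{a_j\cdot z}$. The translates of such a function span a finite-dimensional space, on which the suprema over $B(0,1)$ and $B(0,2)$ are equivalent norms. Hence every nonzero exponential polynomial is tame.

Moderate signals have spectrograms whose envelope varies at most exponentially. They can have any number of weakly connected components, and they also form a dense subset of $\Fock$; see Proposition~\ref{prop:dense}.
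\end{example}

We establish the following results.
\begin{itemize}
\item \textbf{The critical density for Lipschitz stability.} Every separated $\Gamma$ with $D^-(\Gamma)>2$ has arbitrarily small perturbations $\Lambda$ such that $C_\Lambda(F)<\infty$ for all tame $F$. If $D^-(\Lambda)<2$, then $C_\Lambda(F)=\infty$ for all tame $F$ (Theorem~\ref{thm:tame}).

\item \textbf{Two-sided Cheeger bounds over $\C$.} If $D^-(\Gamma)>4$, the perturbation can be chosen so that, in addition, all $M$-moderate $F$ satisfy
\[
C_\Lambda(F)\asymp\Afrak_\Lambda(F)^{-1/2}\qquad\text{and}\qquad \Cfrak_F^{-1/2}\lesssim C_\Lambda(F)\lesssim\Cfrak_F^{-1}.
\]
Here $\Afrak_\Lambda(F)$ is the algebraic connectivity of a graph built from the samples of $|\wt F|$. One set $\Lambda$ serves for all $M$, and the constants depend only on $\Lambda$ and $M$ (Theorem~\ref{thm:cheeger}).

\item \textbf{A hypothesis on the signal is needed.} On every separated set, the stability constants of the time-frequency shifts of the Gaussian are unbounded (Proposition~\ref{prop:gauss}). The shape of the spectrogram alone therefore cannot bound $C_\Lambda(F)$ in general.
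\end{itemize}

The closest earlier results compare to ours as follows.
\begin{itemize}
\item Bertolini, de Dios Pont, Pineau, Ramos and Taylor \cite{BDPRT} gave the first examples of $L^2$-stable signals for the short-time Fourier transform, namely finite Hermite sums. They allow all Hermite windows, but use the magnitudes on all of phase space. Theorem~\ref{thm:tame} gives the discrete statement for the Gaussian window, for a larger class of signals and at the optimal density.

\item De Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT} construct separated sets that determine every signal, for all windows that are a polynomial times a Gaussian. Non-separated perturbations of lattices had been used in \cite{GLR}. These are uniqueness theorems, and the sets in \cite{DGLT} have density exponentially large in $d$. From \cite{DGLT} we take the idea of combining random points with Warren's bound on sign patterns.

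\item Grohs and Rathmair \cite{GR1,GR2} introduced Cheeger constants into the subject, for continuous data and with derivatives in the data norm. Their paper \cite{GR3} proves $L^2$-estimates of H\"older type and also treats sampled data. The relation between sampling and Cheeger-type stability is examined in \cite{ABSW}.

\item Cheng, Daubechies, Dym and Lu \cite{CDDL} derive global stability from graph connectivity when local stability is given. Our passage from local to global follows theirs. For a Gabor frame the local estimate is the difficult step, since no finite set of samples determines the signal on any ball.
\end{itemize}

Our sets are obtained probabilistically and our constants by compactness, so neither is explicit. We do not prove that the density $4$ is optimal, nor do we claim uniqueness for signals outside the two classes.

The main step is a rigidity statement: $\re(U\overline V)$ cannot vanish on a generic set unless it vanishes identically. A dimension count on a large ball does not prove this, because $\re(U\overline V)$ may be much smaller than the error made in truncating $U$ and $V$. In Section~\ref{sec:rigid} we pass instead to a ball of intermediate size, chosen by potential theory, and remove the cancellation by subtracting an imaginary multiple of $V$ from $U$. On that ball each factor has at most $2+o(1)$ real degrees of freedom per unit volume, in every dimension.

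\subsection*{Notation}
Let $L=\Z[i]^d$, and for $c\in L$ let $I_c$ be the half-open unit cube centered at $c$. We write $|F|_c=\sup_{B(c,d+2)}|\wt F|$, so that $\norm F^2\asymp\sum_c|F|_c^2$. The operators
\[
T_aF(z)=F(z+a)\,e^{-\pi z\cdot\bar a-\varphi(a)}
\]
are unitary on $\Fock$ and satisfy $|\wt{T_aF}(z)|=|\wt F(z+a)|$. We put $k_a=T_{-a}1$. The orthogonal projection of $L^2(\C^d)$ onto $\{\wt F:F\in\Fock\}$ has a kernel of modulus $e^{-\varphi(z-\zeta)}$.

A \emph{quadratic} is a real polynomial of degree at most two on $\C^d=\R^{2d}$. It can be written as $\re h(y)+\frac\pi2\ip{Ay,y}$ with $h$ a holomorphic polynomial and $A$ Hermitian. We call $A$ its \emph{Levi form}; its Laplacian is $2\pi\tr A$. We abbreviate plurisubharmonic to psh.

\section{Generic Perturbations of Separated Sets}\label{sec:generic}

In this section we construct sets that do not fit into any thin sublevel set of low complexity. Enumerate the positive definite Hermitian $d\times d$ matrices with entries in $\mathbb Q[i]$. For each such matrix $\Theta$, fix orthonormal coordinates in which it is diagonal, with eigenvalues $\theta_1,\dots,\theta_d$. In these coordinates, let
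\[
|\nu|_\Theta=\sum_i\frac{\nu_i}{\theta_i},\qquad \Pcal(\Theta,r)=\operatorname{span}\{y^\nu:\ |\nu|_\Theta\le\pi r^2\}.
\]
Counting lattice points in a simplex gives
\begin{equation}\label{eq:dim}
\dim_\C\Pcal(\Theta,r)=(\det\Theta+o(1))\,|B_r|\qquad(r\to\infty).
\end{equation}

\begin{definition}\label{def:generic}
Let $D>0$, $b\in L$ and $r\in\N$. A \emph{$(D,b,r)$-model set} is a set
\[
E=\Bigl\{b+y:\ |y|<r,\ \bigl|\re\bigl(e^{p(y)+i\epsilon\pi\im(y\cdot\bar b)}P_1(y)\overline{P_2(y)}\bigr)\bigr|<1\Bigr\},
\]
where
\begin{itemize}
\item $\epsilon\in\{0,1\}$, and $p$ is a complex polynomial of degree at most two in the real coordinates, whose coefficients lie in $e^{-r^2}\Z[i]$ and have modulus at most $r^4$;
\item $P_m\in\Pcal(\Theta_m,r)$ has coefficients in $\mathbb Q[i]$, where $\Theta_1,\Theta_2$ are among the first $r$ matrices and $2\dim_\C\Pcal(\Theta_1,r)+2\dim_\C\Pcal(\Theta_2,r)\le D|B_r|$.
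\end{itemize}
A separated set $\Lambda$ is \emph{$D$-generic} if there are $\varepsilon_0,r_0>0$ such that, for all $b\in L$ and $r\ge r_0$, no $(D,b,r)$-model set of measure at most $\varepsilon_0|B_r|$ contains $\Lambda\cap B(b,r)$.
\end{definition}

The case $\epsilon=1$ accounts for the rapid oscillation of a tame signal far from the origin. A \emph{$\kappa$-perturbation} of $\Gamma$ is a set $\{\lambda_\gamma:\gamma\in\Gamma\}$ with $|\lambda_\gamma-\gamma|\le\kappa$ for all $\gamma$.

\begin{proposition}\label{prop:generic}
If $\Gamma$ is separated and $D^-(\Gamma)>D$, then $\Gamma$ has a $D$-generic $\kappa$-perturbation for every $\kappa>0$.
\end{proposition}

\begin{proof}
We may assume that $\kappa$ is less than $1$ and less than a third of the separation of $\Gamma$. Choose the $\lambda_\gamma$ independently and uniformly in the closed balls of radius $\kappa$ about $\gamma$. Fix $D<D_1<D^-(\Gamma)$ and a large integer $J$, and put $\varepsilon_0=D_1|B_\kappa|/J$. For $b\in L$ and large $r$, select $k=\lceil D_1|B_r|\rceil$ points of $\Gamma\cap B(b,r-1)$. Let $\Omega(b,r)$ be the event that some $(D,b,r)$-model set $E$ with $|E|\le\varepsilon_0|B_r|$ contains the $k$ corresponding points $\lambda_\gamma$. This event is open in the product topology.

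We estimate its probability by double sampling, as in \cite{HW}. For each selected $\gamma$, draw $J-1$ further independent copies of $\lambda_\gamma$. On $\Omega(b,r)$, let $E$ be the first witness in an enumeration of the model sets. The expected number of new points in $E$ is at most $J|E|/|B_\kappa|\le k$. With conditional probability at least $\frac12$, therefore, $E$ contains at most $3k$ of all $kJ$ points.

Now condition on the unordered groups of $J$ points. A fixed subset with $n_\gamma$ points in the group of $\gamma$, and $\sum n_\gamma\le3k$, contains all original points with probability $\prod(n_\gamma/J)\le(3/J)^k$. It remains to count the subsets cut out by model sets. There are at most $e^{Cr^2}$ choices of $(\epsilon,p,\Theta_1,\Theta_2)$. For each choice, membership of a point is decided by the sign of a polynomial of degree at most four in $n=\lfloor D|B_r|\rfloor$ real parameters. Zero values can be removed by slightly enlarging $P_1$. By Warren's theorem \cite[Theorem~3]{War}, $m\ge n$ polynomials of degree at most four in $n$ variables have at most $(16em/n)^n$ strict sign patterns. Since $(k/n)^n\le e^k$, we obtain
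\[
\mathbb P(\Omega(b,r))\le2e^{Cr^2}(48e^2)^kJ^{\,n-k}\le e^{-r^{2d}}
\]
for all large $r$, provided that $J$ is large in terms of $d$, $D$ and $D_1$.

The event $\Omega(b,r)$ shares variables with at most $(rs)^{2d}$ events of radius $s$, for $r,s\geq5$. Put $x_r=e^{-r^{2d}/2}$. If $r_0$ is large, then
\[
x_r\prod_{s\ge r_0}(1-x_s)^{(rs)^{2d}}\ge x_r\exp\Bigl(-2r^{2d}\sum_{s\ge r_0}s^{2d}x_s\Bigr)\ge e^{-r^{2d}}.
\]
By the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS}, any finitely many of the events with $r\ge r_0$ can be avoided simultaneously. Their complements are compact, so all of them can be avoided.
\end{proof}

To apply genericity, we need to approximate entire functions by elements of $\Pcal(\Theta,r)$. The next lemma is a consequence of Cauchy's estimates and is proved in the appendix.

\begin{lemma}\label{lem:taylor}
Let $A\ge0$ be Hermitian and let $\eta>0$. There are $\tau>0$ and a matrix $\Theta$ from our list with $\tr\Theta\le\tr A+2d\eta$ such that the following holds for large $r$. If $H$ is entire and $|H(y)|\le e^{\frac\pi2\ip{Ay,y}+\tau r^2}$ for $|y|\le2r$, then some $P\in\Pcal(\Theta,r)$ with coefficients in $\mathbb Q[i]$ satisfies
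\[
|H(y)-P(y)|\le e^{\frac\pi2\ip{Ay,y}-\tau r^2}\qquad(|y|\le r).
\]
\end{lemma}

Genericity will be used only through the following statement.

\begin{lemma}\label{lem:flat}
Let $\Lambda$ be $D$-generic, let $b_j\in L$, and let $r_j\to\infty$ be integers. Let $\fu_j,\fv_j$ be quadratics with coefficients $O(r_j^3)$ and with fixed Levi forms $A_1,A_2\ge0$ satisfying
\begin{equation}\label{eq:count}
2\Bigl(\frac{\tr A_1}{d}\Bigr)^d+2\Bigl(\frac{\tr A_2}{d}\Bigr)^d<D.
\end{equation}
Let $U_j,V_j$ be entire, with $|U_j|\le e^{\fu_j+o(r_j^2)}$ and $|V_j|\le e^{\fv_j+o(r_j^2)}$ for $|y|\le2r_j$. Let $\vartheta_j$ be the sum of $\epsilon\pi\im(y\cdot\bar b_j)$, where $\epsilon\in\{0,1\}$, and a real affine function with coefficients $O(r_j^3)$. Then
\[
\Phi_j=\re\bigl(e^{i\vartheta_j}U_j\overline{V_j}\bigr)\,e^{-\fu_j-\fv_j}
\]
cannot have both of the following properties:
\begin{enumerate}
\item[(i)] $|\Phi_j(\lambda-b_j)|\le e^{-r_j^2}$ for all $\lambda\in\Lambda\cap B(b_j,r_j)$ and all large $j$;
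\item[(ii)] for every $\tau>0$, the set $\{|y|<r_j:|\Phi_j(y)|<e^{-\tau r_j^2}\}$ has measure $o(|B_{r_j}|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $j$. Write $\fu=\re h_1+\frac\pi2\ip{A_1y,y}$ and $\fv=\re h_2+\frac\pi2\ip{A_2y,y}$, with $h_m(0)$ real. Apply Lemma~\ref{lem:taylor} to $Ue^{-h_1}$ and $Ve^{-h_2}$, with a common $\tau\le\frac12$, to obtain $P_1,P_2$. Since $\det\Theta\le(\tr\Theta/d)^d$, it follows from \eqref{eq:dim} and \eqref{eq:count} that these polynomials are allowed in Definition~\ref{def:generic} when $\eta$ is small and $j$ is large. Obtain $p$ by rounding the coefficients of
\[
i\im(h_1-h_2)+i\bigl(\vartheta-\epsilon\pi\im(y\cdot\bar b)\bigr)-\tfrac\pi2\ip{(A_1+A_2)y,y}+\tfrac12\tau r^2
\]
to $e^{-r^2}\Z[i]$. Then, uniformly for $|y|\le r$,
\[
\re\bigl(e^{p+i\epsilon\pi\im(y\cdot\bar b)}P_1\overline{P_2}\bigr)=e^{\tau r^2/2}\,\Phi+o(1).
\]
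By (i), the associated model set contains $\Lambda\cap B(b,r)$. By (ii), its measure is $o(|B_r|)$. This contradicts genericity.
\end{proof}

\section{Rigidity on Generic Sets}\label{sec:rigid}

We now look for balls to which Lemma~\ref{lem:flat} applies. Two known facts will be used.
\begin{description}
\item[(P1) Compactness] A sequence of psh functions $u_j$ on a domain that is locally bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a psh function $u$. Such convergence implies $\nabla u_j\to\nabla u$ in $L^1_{\rm loc}$, and $\limsup u_j(z_j)\le u(z)$ whenever $z_j\to z$. See \cite[Theorems~3.2.12 and~3.2.13]{Hor}.
\item[(P2) Differentiability] If $\Delta u$ is a locally finite measure, then for a.e.\ $z$ there is a quadratic $p$ such that $\gamma^{-2}(u(z+\gamma x)-p(\gamma x))\to0$ in $L^1_{\rm loc}(dx)$ as $\gamma\to0$. See \cite[Theorem~3.4 and Section~4]{ABC}.
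\end{description}
Suppose that $u+|z|^2$ is psh. By (P1), the convergence in (P2) then holds in $W^{1,1}_{\rm loc}$. By Lebesgue's differentiation theorem, for a.e.\ $z$ we also have $p(0)=u(z)$ and $\nabla p(0)=\nabla u(z)$, and $\Delta p$ is the density of the absolutely continuous part of $\Delta u$ at $z$. We call such points \emph{regular}, and write $A_u(z)$ for the Levi form of $p$.

\begin{lemma}\label{lem:good}
Let $u+|z|^2$ be psh, and let $q$ be a quadratic with Levi form $A$. Assume that $u\le q$ and $u(z_1)=q(z_1)$. For every $\eta>0$, the regular points with $\tr A_u\le\tr A+\eta$ and $u>q-\eta$ have positive measure in every neighborhood of $z_1$.
\end{lemma}

\begin{proof}
Adding $|z|^2$ to $u$ and $q$, we may assume that $u$ is subharmonic. Let $\mu_s$ be the probability measure on $B(z_1,s)$ whose density is proportional to the Green function with pole $z_1$. Jensen's formula and $u\le q$ give $\int\tr A_u\,d\mu_s\le\tr A$. Since $\tr A_u\ge0$, the first condition holds on a set of $\mu_s$-measure at least $\eta/(\tr A+\eta)$. The sub-mean value inequality gives $\int(q-u)\,d\mu_s=O(s^2)$, so the second condition fails on a set of $\mu_s$-measure $O(s^2/\eta)$. Now take $s$ small.
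\end{proof}

We use two successive rescalings. The first is the passage to limit functions, familiar from the growth theory of subharmonic functions \cite{Aza}. Let $g\not\equiv-\infty$ be such that $g+|z|^2$ is psh and $g\le t\varphi+o(|z|^2)$. By (P1), any sequence $N_j\to\infty$ has a subsequence along which
\[
g_j(z)=N_j^{-1}g(\sqrt{N_j}\,z)\longrightarrow u(z)\quad\text{in }L^1_{\rm loc},\qquad u\le t\varphi,\qquad u(0)=0.
\]
For the last equality, evaluate $g_j$ at $z_*/\sqrt{N_j}$, where $g(z_*)>-\infty$. We call $u$ a \emph{scaling limit} of $g$. If $g$ is psh and $t=0$, then $u\equiv0$ by the maximum principle.

For the second rescaling, let $z_0$ be a regular point of $u$, with quadratic $p$. Choose $b_j\in L$ at bounded distance from $\sqrt{N_j}z_0$. Choose integers $r_j\ge N_j^{1/3}$ such that $\gamma_j=r_j/\sqrt{N_j}$ tends to zero, but so slowly that $\gamma_j^{-2d-2}\norm{g_j-u}_{L^1(B(z_0,1))}\to0$. The quadratics
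\[
p_j(y)=N_j\,p\bigl((b_j+y)/\sqrt{N_j}-z_0\bigr)
\]
have Levi form $A_u(z_0)$ and coefficients $O(r_j^3)$. By (P2) and (P1),
\begin{equation}\label{eq:blow}
r_j^{-2}\bigl(g(b_j+r_jx)-p_j(r_jx)\bigr)\ \ \text{tends to $0$ in $W^{1,1}_{\rm loc}$ and is $\le o(1)$ locally uniformly.}
\end{equation}
We call this the \emph{blow-up at $z_0$}. The same $N_j$, $b_j$ and $r_j$ can be used for finitely many functions $g$.

The logarithm of $|\re(U\overline V)|$ is not subharmonic. Adding the Wronskian repairs this up to a bounded defect, which does not depend on $U$ and $V$.

\begin{lemma}\label{lem:psi}
For entire $U,V$, put
\[
Q=\re(U\overline V),\qquad W=V\partial U-U\partial V\in\C^d,\qquad \psi=(Q^2+|W|^2)^{1/2}.
\]
Then $|W|^2=-Q^2\Delta\log|Q|$ where $Q\ne0$, and $\log\psi+|z|^2$ is psh.
\end{lemma}

\begin{proof}
We have $Q=|V|^2\re\rho$ and $W=V^2\partial\rho$, where $\rho=U/V$. The identity follows since $\log|V|$ and $\re\rho$ are harmonic where $Q\neq0$, and $|\nabla\re\rho|=|\partial\rho|$.

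Let $d=1$. If $W\equiv0$, then $\psi$ is the squared modulus of an entire function. Otherwise put $s=\log(|W|/|Q|)$ on the dense open set where $QW\ne0$. Then $\Delta s=e^{2s}$ and $\log\psi=\log|W|+\chi(s)$, where $\chi(s)=\frac12\log(1+e^{-2s})$ is convex. Hence
\[
\Delta\log\psi\ge\chi'(s)\Delta s=-\frac{e^{2s}}{1+e^{2s}}\ge-1.
\]
By continuity this holds wherever $\psi>0$. At zeros of $\psi$ the sub-mean value inequality is trivial.

For general $d$, restrict to a complex line, which after a unitary change of variables is parallel to the first axis. On this line, $(Q^2+|W_1|^2)e^{2|z|^2}$ and the functions $|W_m|^2e^{2|z|^2}$, $m\ge2$, have subharmonic logarithms. So does their sum.
\end{proof}

We say that a continuous function $Q$ \emph{vanishes on $\Lambda$ in the limit} if there are $a_n\in L$ such that $Q\to0$ uniformly on $(\Lambda-a_n)\cap B(0,R)$ for every $R$. The constant sequence $a_n=0$ is allowed. The next proposition is the core of the paper.

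\begin{proposition}\label{prop:rigid}
Let $t\in\{0,1\}$, and let $\Lambda$ be $D$-generic with $D>2+2t$. Let $U,V$ be entire, with
\[
\log|U|\le\varphi+o(|z|^2),\qquad\log|V|\le t\varphi+o(|z|^2).
\]
If $t=1$, assume also that $|U|+|V|\ge|F|$ for an entire function $F$ such that $\wt F$ is doubling. If $Q=\re(U\overline V)$ vanishes on $\Lambda$ in the limit, then $Q\equiv0$.
\end{proposition}

\begin{proof}
Suppose that $Q\not\equiv0$.

\emph{Step 1: choice of the balls.} Cauchy's estimates give $\log\psi\le(1+t)\varphi+o(|z|^2)$. By Lemma~\ref{lem:psi}, we may take scaling limits $f,u,v$ of $\log\psi$, $\log|U|$, $\log|V|$ along a common sequence. If $t=0$, then $v\equiv0$. If $t=1$, then every unit ball contains a point $z$ with $|\wt F(z)|\ge e^{-C(1+|z|)}$, so (P1) gives $\max(u,v)=\varphi$.

Fix $\eta>0$ with $2(1+\eta/d)^d+2t<D$. By Lemma~\ref{lem:good} with $q=(1+t)\varphi$ and $z_1=0$, we have $\tr A_f\le(1+t)d+\eta$ on a set of positive measure. On a subset of positive measure we also have $v=t\varphi$; for $t=1$ this may require interchanging $U$ and $V$, which affects neither $Q$ nor $\psi$. Choose a density point $z_0$ in this subset that is regular for $f$ and $v$, with quadratics $p_f$ and $p_v$. Then $A_v(z_0)=tI$. Hence
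\begin{equation}\label{eq:levi}
A_1:=A_f(z_0)-tI\quad\text{satisfies}\quad\tr A_1\le d+\eta.
\end{equation}
We may also assume that either $\nabla(f-2v)(z_0)\ne0$, or $z_0$ is a density point of the set where $\nabla(f-2v)=0$. In the second case $p:=p_f-2p_v$ is constant, because $\gamma^{-1}\nabla p(\gamma x)\to0$ locally in measure.

Blow up at $z_0$. We omit the index $j$, call the resulting quadratics $\ff$ and $\fv$, and put $\fu=\ff-\fv$. Thus
\[
\psi(b+rx)=e^{\ff(rx)+r^2\alpha(x)},\qquad|V(b+rx)|=e^{\fv(rx)+r^2\beta(x)},
\]
where $\alpha$ and $\beta$ behave as in \eqref{eq:blow}.

\emph{Step 2: removing the cancellation.} The quotient $\rho=U/V$ satisfies
\begin{equation}\label{eq:rho}
\max(|\re\rho|,|\partial\rho|)(b+rx)\le\frac{\psi}{|V|^2}(b+rx)=e^{(\ff-2\fv)(rx)+r^2g(x)},\qquad g=\alpha-2\beta.
\end{equation}
Let $\mathbf e$ be the unit vector in the direction of $\nabla p(0)$, or any unit vector if $p$ is constant. Put $B=B(0,3)$ and $B'=B(-9\mathbf e,3)$. For $|y|\le12r$, the gradient of $\ff-2\fv$ at $y$ is $\sqrt N(\nabla p(0)+o(1))$, and it vanishes if $p$ is constant. For large $j$, therefore, $(\ff-2\fv)(r\,\cdot)$ is nondecreasing along every segment from $B'$ to $B$.

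Almost every such segment avoids the zeros of $V$ and $\psi$, which lie in a proper complex analytic set. For these segments,
\[
m(x',x):=\max_{[x',x]}|g|\le|g(x)|+15\int_0^1|\nabla g(x'+s(x-x'))|\,ds.
\]
The integral of the right-hand side over $B'\times B$ is at most $C\norm g_{W^{1,1}(B(0,12))}$; substitute in $x$ for $s\ge\frac12$, and in $x'$ for $s<\frac12$. Hence we can choose $x'=x'_j\in B'$ with $m(x',\cdot)\to0$ in $L^1(B)$.

Put $c=\im\rho(b+rx')$. Integrating \eqref{eq:rho} along $[x',x]$ yields, for a.e.\ $x\in B$,
\[
|\rho(b+rx)-ic|\le(1+15r)\,e^{(\ff-2\fv)(rx)+r^2m(x',x)}.
\]
Define $U_j=(U-icV)(b+\cdot)$ and $V_j=V(b+\cdot)$, so that $\re(U_j\overline{V_j})=Q(b+\cdot)$. Then
\[
\omega(x):=r^{-2}\bigl(\log|U_j(rx)|-\fu(rx)\bigr)\le\beta(x)+m(x',x)+o(1),
\]
so $\omega^+\to0$ in $L^1(B)$. Since $\omega+\frac\pi2\ip{A_1x,x}$ is psh, the sub-mean value inequality on small balls shows that $\omega\le o(1)$ for $|x|\le2$. Thus $U_j$ and $V_j$ obey the upper bounds required in Lemma~\ref{lem:flat}.

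\emph{Step 3: the sublevel sets are thin.} Put $\Phi=Q(b+\cdot)e^{-\ff}$. By Step~2 and Cauchy's estimates on balls of radius $r^{-4}$, the function $\Phi$ and its derivatives up to order two are bounded by $e^{o(r^2)}$ for $|y|\le3r/2$. The identity in Lemma~\ref{lem:psi} gives
\[
\psi(b+\cdot)^2e^{-2\ff}\le|\nabla\Phi|^2+|\Phi||\Delta\Phi|+C\Phi^2.
\]
Let $\delta=e^{-\tau r^2}$ and $\Phi_\delta=\max(-\delta,\min(\Phi,\delta))$. Let $\chi\geq0$ be a smooth cutoff with bounded gradient, equal to $1$ on $B(0,r)$ and supported in $B(0,3r/2)$. Then
\[
\int_{\{|\Phi|<\delta\}}\chi|\nabla\Phi|^2=-\int\Phi_\delta\operatorname{div}(\chi\nabla\Phi)\le\delta e^{o(r^2)}.
\]
Consequently,
\[
\int_{\{|y|<r,\ |\Phi|<\delta\}}e^{2r^2\alpha(y/r)}\,dy\le\delta e^{o(r^2)}.
\]
As $\alpha\ge-\tau/4$ outside a subset of the unit ball of measure $o(1)$, this proves property~(ii) of Lemma~\ref{lem:flat}.

Since $|\Phi(rx)|\le e^{r^2(\omega+\beta)(x)}$, it follows that $\omega\to0$ in measure on the unit ball. By (P1), $\ip{A_1x,x}$ is then psh, so $A_1\ge0$. In view of \eqref{eq:levi}, condition \eqref{eq:count} holds with $A_2=tI$.

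\emph{Step 4: conclusion.} For each fixed $j$, the hypothesis on $Q$ provides $a\in L$ such that $|\Phi|\le e^{-r^2}$ on $(\Lambda-a-b)\cap B(0,r)$. This is property~(i), with centers $a+b$ and $\vartheta=0$. We have contradicted Lemma~\ref{lem:flat}.
\end{proof}

By the open mapping theorem, $\re(U\overline V)\equiv0$ and $V\not\equiv0$ imply $U\in i\R V$. Taking $V=1$ and $U\in\{H,iH\}$, we also see that for $D>2$,
\begin{equation}\label{eq:linear}
\log|H|\le\varphi+o(|z|^2)\ \text{ and }\ H\text{ vanishes on $\Lambda$ in the limit}\quad\Longrightarrow\quad H=0.
\end{equation}

Tame signals require two further statements.

\begin{proposition}\label{prop:extra}
Let $\Lambda$ be $D$-generic with $D>2$, and let $H$ be entire with $\log|H|\le\varphi+o(|z|^2)$.
\begin{enumerate}
\item[(a)] If $|H(\lambda)|\le Ce^{C|\lambda|}$ on $\Lambda$, then $\log|H|\le o(|z|^2)$.
\item[(b)] Let $V\not\equiv0$ be entire with $\log|V|\le o(|z|^2)$. Let $\Pi$ be a real affine hyperplane, and let $a_n\in L$ tend to infinity. Suppose that
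\[
\re\bigl(e^{i\pi\im(z\cdot\bar a_n)}H(z)\overline{V(z)}\bigr)\longrightarrow0
\]
uniformly on $(\Lambda-a_n)\cap X$, for every compact set $X$ disjoint from $\Pi$. Then $H=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eta>0$ with $2(1+2\eta)^d<D$.

(a) Otherwise $\log|H(\zeta_j)|\ge c|\zeta_j|^2$ for some $c>0$ and $\zeta_j\to\infty$. With $N_j=|\zeta_j|^2$, we obtain a scaling limit $u\le\varphi$ of $\log|H|$ that is positive at some point $\zeta$. The upper semicontinuous function $u-(1+\eta)\varphi(\cdot-\zeta)$ attains its maximum at a point $z_1$, and $u(z_1)>0$. Lemma~\ref{lem:good} gives a regular point $z_0$ with $u(z_0)>0$ and $\tr A_u(z_0)\le(1+2\eta)d$.

Blow up at $z_0$, with quadratics $\fu_j$. Put $U_j=H(b_j+\cdot)$, $V_j=1$ and $\fv_j=0$. On $B(0,r_j)$ we have $\fu_j=N_j(u(z_0)+o(1))$, whereas the samples of $U_j$ are at most $e^{O(\sqrt{N_j})}$. As $r_j^2=o(N_j)$, property~(i) of Lemma~\ref{lem:flat} holds for every constant $\vartheta_j$. Averaging over $[0,2\pi]$, we find $\vartheta_j$ such that $|\cos(\vartheta_j+\arg U_j)|\ge1/r_j$ outside a fraction $O(1/r_j)$ of the ball. Together with \eqref{eq:blow}, this gives~(ii), a contradiction.

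(b) Suppose that $H\not\equiv0$, and let $u$ be a scaling limit of $\log|H|$. The scaling limit of $\log|V|$ is zero. By Lemma~\ref{lem:good}, there is a regular point $z_0$ with $\tr A_u(z_0)\le(1+2\eta)d$ that is not on the linear hyperplane parallel to $\Pi$. Blow up both functions at $z_0$, and put $U_j=H(b_j+\cdot)$ and $V_j=V(b_j+\cdot)$. For large $j$, the closure of $B(b_j,r_j)$ is disjoint from $\Pi$.

Fix such a $j$, and let $\vartheta_j(y)=\pi\im((b_j+y)\cdot\bar a_n)$ with $n=n(j)$ large. By hypothesis, (i) holds with center $a_n+b_j$. By the Riemann--Lebesgue lemma, $\vartheta_j+\arg(U_j\overline{V_j})$ equidistributes modulo $2\pi$ on $B(0,r_j)$ as $n\to\infty$. Hence (ii) follows as in part~(a). Finally,
\[
\vartheta_j(y)=\pi\im\bigl(y\cdot\overline{(a_n+b_j)}\bigr)-\pi\im(y\cdot\bar b_j)+\text{const},
\]
where the constant may be reduced modulo $2\pi$. This contradicts Lemma~\ref{lem:flat} with $\epsilon=1$.
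\end{proof}

\section{The Critical Density for Locally Stable Phase Retrieval}\label{sec:tame}

We turn rigidity into inequalities by taking limits of translates, in the manner of Beurling \cite{Beu}. For a nonnegative square summable function $x$ on $L$ or on $\Lambda$, put
\[
x^*(a)=\sup_c\,x(c)e^{-|c-a|}\qquad(a\in L).
\]
Then $\norm{x^*}_{\ell^2}\lesssim\norm x_{\ell^2}$. If $x$ is defined on $L$, we call $b\in L$ a \emph{peak} of $x$ if $x(c)\le e^{|c-b|}x(b)$ for all $c\in L$.

\begin{lemma}\label{lem:peak}
Let $x\in\ell^2(L)$ and $\xi\in\ell^2(\Lambda)$ be nonnegative. If $x(b)\le C\xi^*(b)$ at every peak $b$ of $x$ outside a finite set $L_0$, then
\[
\norm x_{\ell^2}\lesssim C\norm\xi_{\ell^2}+\norm x_{\ell^2(L_0)}.
\]
\end{lemma}

\begin{proof}
The supremum defining $x^*(a)$ is attained at some $b$, which is a peak by the triangle inequality. If $b\notin L_0$, then $x(a)\le Ce^{-|b-a|}\xi^*(b)\le C\xi^*(a)$. Otherwise $x(a)\le(x\mathbf 1_{L_0})^*(a)$.
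\end{proof}

\begin{lemma}\label{lem:frame}
If $\Lambda$ is $D$-generic with $D>2$, then $\|\wt H\|_{\ell^2(\Lambda)}\asymp\norm H$ for $H\in\Fock$. That is, $\Lambda$ generates a Gabor frame.
\end{lemma}

\begin{proof}
The upper bound holds since $\Lambda$ is separated. For the lower bound, apply Lemma~\ref{lem:peak} with $x(c)=|H|_c$, $\xi=|\wt H|$ and $L_0=\emptyset$. If its hypothesis failed for every $C$, there would be functions $H_j$ and peaks $b_j$ such that a subsequence of $T_{b_j}H_j/|H_j|_{b_j}$ converges locally uniformly to a function $H$ that vanishes on $\Lambda$ in the limit. Since $|H|_0=1$ and $|\wt H(z)|\lesssim e^{|z|}$, this contradicts \eqref{eq:linear}.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:tame}
Let $d\ge1$, and let $\Gamma\subset\C^d$ be separated.
\begin{enumerate}
\item[(a)] If $D^-(\Gamma)>2$, then for every $\kappa>0$ there is a separated $\kappa$-perturbation $\Lambda$ of $\Gamma$ such that $C_\Lambda(F)<\infty$ for every tame $F$. In fact, every $D$-generic set with $D>2$ has this property.
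\item[(b)] If $D^-(\Gamma)<2$, then $C_\Gamma(F)=\infty$ for every tame $F$.
\end{enumerate}
In particular, this applies to all nonzero finite sums of time-frequency shifted Hermite functions.
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{prop:generic}, it suffices to consider a $D$-generic set $\Lambda$ with $D>2$. Fix a tame $F$. For $G\in\Fock$, let $\xi=\bigl||\wt G|-|\wt F|\bigr|$ on $\Lambda$. We first show that there is $R$ such that
\begin{equation}\label{eq:fredholm}
\norm{G-F}\lesssim\norm\xi_{\ell^2}+\max_{|c|\le R}|G-F|_c\qquad(G\in\Fock).
\end{equation}

If not, Lemma~\ref{lem:peak} yields $G_j$ and peaks $b_j\to\infty$ of $c\mapsto|G_j-F|_c$ with
\[
s_j:=|G_j-F|_{b_j}>j\,\xi_j^*(b_j).
\]
Along a subsequence, $H_j=T_{b_j}(G_j-F)/s_j$ converges locally uniformly to some $H\ne0$ with $|\wt H(z)|\lesssim e^{|z|}$. As $F$ is tame, we may also assume that $V_j=F(b_j+\cdot)/\sup_{B(b_j,1)}|F|$ converges to some $V\ne0$ of exponential type. We have
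\[
T_{b_j}F/s_j=m_je^{-i\vartheta_j}V_j,\qquad m_j(z)=c_je^{-\pi\re(z\cdot\bar b_j)},\qquad\vartheta_j(z)=\pi\im(z\cdot\bar b_j),
\]
with constants $c_j>0$. Uniformly on the points of $\Lambda-b_j$ in any compact set,
\[
|m_jV_j+e^{i\vartheta_j}H_j|=m_j|V_j|+o(1).
\]
Where $m_j\ge|b_j|$, squaring and dividing by $m_j$ gives $\re(e^{i\vartheta_j}H_j\overline{V_j})=o(1)$. Where $m_j\le|b_j|^{-1}$, we get $H_j=o(1)$, and the same conclusion holds. The remaining points lie in a slab of width $2\log|b_j|/(\pi|b_j|)$. Along a subsequence, these slabs shrink to a hyperplane or leave every compact set. Proposition~\ref{prop:extra}(b) now gives $H=0$. This contradiction proves \eqref{eq:fredholm}.

Next, suppose that $C_\Lambda(F)=\infty$. After adjusting phases, there are $G_j$ with $\ip{G_j,F}\ge0$ and $s_j:=\norm{G_j-F}>j\norm{\xi_j}_{\ell^2}$. Along a subsequence, $H_j=(G_j-F)/s_j$ converges weakly, hence locally uniformly, to some $H\in\Fock$, and $s_j\to s\in[0,\infty]$. By \eqref{eq:fredholm}, $H\ne0$. Moreover, $\ip{H,F}$ is real, and
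\[
|F+s_jH_j|=|F|+o(s_j)\qquad\text{at each point of }\Lambda.
\]
If $s=\infty$, then $H$ vanishes on $\Lambda$, so $H=0$ by \eqref{eq:linear}. If $s=0$, then $\re(H\overline F)=0$ on $\Lambda$. Proposition~\ref{prop:rigid} with $t=0$ gives $H\in i\R F$, and again $H=0$.

If $0<s<\infty$, then $G=F+sH$ satisfies $|G|=|F|$ on $\Lambda$. By Proposition~\ref{prop:extra}(a), $\log|G|\le o(|z|^2)$. Proposition~\ref{prop:rigid} with $t=0$, $U=G-F$ and $V=G+F$ shows that $|G|\equiv|F|$, so $G\in\T F$. Since $\ip{G,F}\ge0$, we get $G=F$ and $H=0$. All three cases are impossible.

(b) We count dimensions, as in \cite{Lan}. First note that $F$ vanishes at only $O(R^{2d-1})$ points of $\Gamma\cap B(a,R)$, uniformly in $a$. Indeed, on $B(a,4R)$ the function $\log|F|$ exceeds its supremum over $B(a,1)$ by $O(R)$. By Jensen's formula its Riesz mass in $B(a,2R)$ is $O(R^{2d-1})$. By Lelong's lower bound, each zero contributes a fixed amount of mass within a ball of fixed radius.

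Choose $\beta\in(0,1)$ with $D^-(\Gamma)<2\beta^d$, and let $n=\lfloor\beta\pi R^2\rfloor$. The polynomials of degree at most $n$ form a space of real dimension $(2\beta^d+o(1))|B_R|$. Hence there are arbitrarily large balls $B(a,R)$, and such polynomials $P$ with $\norm P=1$, for which $H=T_{-a}P$ has the following properties: $H\perp F$, $\re(H\overline F)=0$ on $\Gamma\cap B(a,R)$, and $H=0$ at the zeros of $F$ in that set. By the Cauchy--Schwarz inequality,
\[
|P(z)|^2\le\sum_{k\le n}\frac{(\pi|z|^2)^k}{k!}\le\beta^{-n}e^{\beta\pi|z|^2}.
\]
Since $\beta\log(1/\beta)<1-\beta$, the norm of $\wt H$ in $\ell^2(\Gamma\setminus B(a,R))$ is $O(e^{-cR^2})$ for some $c>0$. For $G=F+sH$ with $s>0$, the left-hand side of \eqref{eq:stab} equals $s$. The quotient $\bigl||\wt G|-|\wt F|\bigr|/s$ is at most $|\wt H|$, and it tends to zero on $\Gamma\cap B(a,R)$ as $s\to0$. Thus $C_\Gamma(F)\gtrsim e^{cR^2}$ for arbitrarily large $R$.
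\end{proof}

The constants in part~(a) necessarily depend on the position of the signal in phase space. This is the content of Proposition~\ref{prop:gauss} in the appendix.

\section{From Local Rigidity to Cheeger Bounds}\label{sec:cheeger}

For moderate signals, the stability constant can be read off from the measurements. We attach to $F$ a weighted graph with vertex set $L$, in which $c\sim c'$ if $|c-c'|=1$. The vertex weights are
\[
w_c=\sum_{\lambda\in\Lambda}e^{-|\lambda-c|^2}|\wt F(\lambda)|^2,
\]
and the edge weights are $w_c\wedge w_{c'}$. For bounded $\sigma:L\to\C$, put
\[
\Lcal(\sigma)=\sum_{\{c,c'\}:\,c\sim c'}(w_c\wedge w_{c'})|\sigma_c-\sigma_{c'}|^2,\qquad\Var(\sigma)=\min_{\zeta\in\C}\sum_cw_c|\sigma_c-\zeta|^2.
\]

\begin{definition}
The \emph{algebraic connectivity} of the measurements is
\[
\Afrak_\Lambda(F)=\inf_\sigma\frac{\Lcal(\sigma)}{\Var(\sigma)},
\]
where $\sigma$ ranges over the bounded nonconstant functions on $L$.
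\end{definition}

Real $\sigma$ give the same infimum. Testing with the indicator function of a vertex of small weight shows that $\Afrak_\Lambda(F)\le8d$.

In the next three lemmas, $\Lambda$ is $D$-generic with $D>4$, and $F$ is $M$-moderate. Implicit constants depend only on $\Lambda$ and $M$. The functions $T_cF/|F|_c$, for all such $F$ and all $c\in L$, form a normal family. Each of its limits $F_\infty$ has $|F_\infty|_0=1$, and $\wt F_\infty$ is $M$-doubling.

\begin{lemma}\label{lem:weights}
We have $w_c\asymp|F|_c^2\asymp\|\wt F\|_{L^2(I_c)}^2$.
\end{lemma}

\begin{proof}
The doubling property bounds the first and third quantities by a multiple of the second. If one of the reverse bounds failed, some limit $F_\infty$ would vanish on $\Lambda$ in the limit, or vanish on $I_0$. The former contradicts \eqref{eq:linear}, and the latter the identity theorem.
\end{proof}

The following lemma says that the measurements determine the signal stably up to one phase per cube.

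\begin{lemma}\label{lem:local}
For $G\in\Fock$ and $c\in L$, let $\alpha_c\in\T$ minimize $|G-\alpha F|_c$, and let $x(c)$ be the minimum. Then
\[
\Lcal(\alpha)\lesssim\norm x_{\ell^2}^2\lesssim\bigl\||\wt F|-|\wt G|\bigr\|^2_{\ell^2(\Lambda)}.
\]
\end{lemma}

\begin{proof}
For $c\sim c'$, comparison on $B(c,1)$ and the doubling property give
\begin{equation}\label{eq:chain}
|\alpha_c-\alpha_{c'}|\,|F|_c\lesssim x(c)+x(c').
\end{equation}
Together with Lemma~\ref{lem:weights}, this proves the first inequality.

Let $\xi=\bigl||\wt F|-|\wt G|\bigr|$. By Lemma~\ref{lem:peak}, it suffices to show that $x(b)\lesssim\xi^*(b)$ at every peak $b$ of $x$. Suppose that this fails along a sequence $(F_j,G_j,b_j)$. Apply $T_{b_j}$ and multiply by constants, so that the peak is at the origin, $|F_j|_0=1$, and $\alpha_0=1$. Put $s_j=x_j(0)>0$ and $H_j=(G_j-F_j)/s_j$, so that $|H_j|_0=1$.

We have $x_j(c)\le s_je^{|c|}$ and $\bigl|\log|F_j|_c\bigr|\lesssim1+|c|$. Summing \eqref{eq:chain} along a shortest path from $0$ to $c$ therefore gives $|\alpha_c-1|\lesssim s_je^{C|c|}$, and hence $|H_j|_c\lesssim e^{C'|c|}$. Along a subsequence, $F_j\to F_\infty$ and $H_j\to H\ne0$ locally uniformly, and $s_j\to s\in[0,\infty]$. Uniformly on the points of $\Lambda-b_j$ in any compact set,
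\[
|F_j+s_jH_j|=|F_j|+o(s_j).
\]

If $s=\infty$, then $H$ vanishes on $\Lambda$ in the limit, contrary to \eqref{eq:linear}. If $s=0$, then $\re(H\overline{F_\infty})$ vanishes on $\Lambda$ in the limit. Proposition~\ref{prop:rigid} with $t=1$ gives $H=i\tau F_\infty$ for some $\tau\in\R$. But then $|G_j-e^{i\tau s_j}F_j|_0=o(s_j)$, contrary to the definition of $s_j$.

If $0<s<\infty$, put $G_\infty=F_\infty+sH$. Proposition~\ref{prop:rigid} applies with $t=1$, $U=G_\infty-F_\infty$ and $V=G_\infty+F_\infty$. It shows that $G_\infty\in\T F_\infty$. This forces $s_j\to0$, a contradiction.
\end{proof}

Conversely, slowly varying phases can be realized by signals. As in \cite{FG}, we project the modulated signal back onto the space.

\begin{lemma}\label{lem:test}
Let $\sigma:L\to\C$ be bounded, and extend it to be constant on each cube $I_c$. There is $G_\sigma\in\Fock$ with
\[
\|\wt G_\sigma-\sigma\wt F\|_{L^2}^2+\|\wt G_\sigma-\sigma\wt F\|_{\ell^2(\Lambda)}^2\lesssim\Lcal(\sigma).
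\]
\end{lemma}

\begin{proof}
Let $\wt G_\sigma$ be the orthogonal projection of $\sigma\wt F$. Put $x(c)=\sqrt{w_c}\max_{c'\sim c}|\sigma_c-\sigma_{c'}|$, so that $\norm x_{\ell^2}^2\lesssim\Lcal(\sigma)$. For $z\in I_c$, the reproducing formula gives
\[
|\wt G_\sigma(z)-\sigma_c\wt F(z)|\le\int e^{-\varphi(z-\zeta)}|\sigma(\zeta)-\sigma_c||\wt F(\zeta)|\,d\zeta\lesssim\sum_{c'}e^{-|c-c'|^2}\sqrt{w_{c'}}\,|\sigma_{c'}-\sigma_c|.
\]
Summing along a shortest path and using the doubling property, we get $\sqrt{w_{c'}}|\sigma_{c'}-\sigma_c|\lesssim e^{C|c-c'|}x^*(c)$. Hence the right-hand side is $\lesssim x^*(c)$, and the claim follows by summing squares.
\end{proof}

By Lemma~\ref{lem:frame}, the sequences $\wt F|_\Lambda$ with $F\in\Fock$ form a complex RKHS $\Hcal_\Lambda\subset\ell^2(\Lambda)$, whose local stability constants are comparable to $C_\Lambda(F)$. We write $\Cfrak_F$ for the kernel Cheeger constant of $\wt F|_\Lambda$ in $\Hcal_\Lambda$. This brings us to the second main result.

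\begin{theorem}\label{thm:cheeger}
Let $d\ge1$, let $\Gamma\subset\C^d$ be separated with $D^-(\Gamma)>4$, and let $\kappa>0$. There is a separated $\kappa$-perturbation $\Lambda$ of $\Gamma$ that generates a Gabor frame and has the following property. For every $M$ and every $M$-moderate $F\in\Fock$,
\begin{equation}\label{eq:main}
C_\Lambda(F)\asymp\Afrak_\Lambda(F)^{-1/2}\qquad\text{and}\qquad\Cfrak_F^{-1/2}\lesssim C_\Lambda(F)\lesssim\Cfrak_F^{-1},
\end{equation}
with constants depending only on $\Lambda$ and $M$. In particular, a moderate signal does stable phase retrieval if and only if its kernel Cheeger constant is positive.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:generic}, we can take $\Lambda$ to be $D$-generic with $D>4$. Write $\Afrak=\Afrak_\Lambda(F)$.

\emph{Upper bound in terms of $\Afrak$.} Let $G$, $x$ and $\alpha$ be as in Lemma~\ref{lem:local}. Let $\zeta$ attain the minimum in $\Var(\alpha)$, and let $\alpha_*\in\T$ be closest to $\zeta$. Then $|\alpha_c-\alpha_*|\le2|\alpha_c-\zeta|$, and so
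\[
\norm{G-\alpha_*F}^2\lesssim\norm x_{\ell^2}^2+\Var(\alpha)\lesssim(1+\Afrak^{-1})\,\bigl\||\wt F|-|\wt G|\bigr\|_{\ell^2(\Lambda)}^2.
\]
Since $\Afrak\le8d$, we conclude that $C_\Lambda(F)\lesssim\Afrak^{-1/2}$.

\emph{Lower bound in terms of $\Afrak$.} Let $\theta:L\to\R$ be bounded, and put $\sigma=e^{is\theta}$. Then $|\sigma\wt F|=|\wt F|$. Lemmas~\ref{lem:weights} and~\ref{lem:test}, and \eqref{eq:stab} applied to $G_\sigma$, give
\[
\Var(\sigma)^{1/2}\lesssim\inf_{\alpha\in\T}\norm{G_\sigma-\alpha F}+\Lcal(\sigma)^{1/2}\lesssim(C_\Lambda(F)+1)\,\Lcal(\sigma)^{1/2}.
\]
Dividing by $s$ and letting $s\to0$ gives the same inequality for $\theta$. The choice $G=0$ in \eqref{eq:stab} shows that $C_\Lambda(F)\gtrsim1$. Hence $\Afrak^{-1/2}\lesssim C_\Lambda(F)$.

\emph{The kernel Cheeger constant.} The lower bound follows from the theorem of F\"uhr and Getter, applied in $\Hcal_\Lambda$, together with $C_\Lambda(F)\gtrsim1$. For the upper bound, write $w(S)=\sum_{c\in S}w_c$ and let
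\[
h=\inf_{\emptyset\ne S\subsetneq L}\frac{\Lcal(\mathbf 1_S)}{w(S)\wedge w(L\setminus S)}.
\]
The edge weights at $c$ sum to at most $4d\,w_c$, so the Cheeger inequality for weighted graphs gives $\Afrak\gtrsim h^2$; see \cite[Section~2.5]{CDDL}. It therefore suffices to prove that $\Cfrak_F\lesssim h$.

Given $S\subset L$, let $S'=\Lambda\cap\bigcup_{c\in S}I_c$. The norm of $[K,P_{S'}]\wt F$ is the distance from $P_{S'}\wt F$ to $\Hcal_\Lambda$. By Lemma~\ref{lem:test} with $\sigma=\mathbf 1_S$, this distance is $\lesssim\Lcal(\mathbf 1_S)^{1/2}$. Combining the same lemma with the frame inequality for $G_\sigma$ and Lemma~\ref{lem:weights}, we find $c_0>0$ such that
\[
\|P_{S'}\wt F\|_{\ell^2}\ge c_0\,w(S)^{1/2}-C\Lcal(\mathbf 1_S)^{1/2}.
\]
The same holds for the complement. Thus $\Cfrak_F\lesssim h$ if $h$ is below a fixed threshold. Above that threshold, the claim follows from $\Cfrak_F\le1$.
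\end{proof}

\section{Appendix}\label{sec:app}

We begin with the approximation lemma from Section~\ref{sec:generic}.

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
Put $\theta_*=\norm A+2\eta$ and $c=\eta/(2\theta_*)$. As $s\to0$, the quotient $(\theta-\eta)(e^{2s/\theta}-1)/(2s)$ tends to $1-\eta/\theta\le1-2c$, uniformly for $\theta\in[\eta/2,\theta_*]$. Fix $s>0$ such that, on this interval,
\[
e^{s/\theta}\le2\qquad\text{and}\qquad(\theta-\eta)(e^{2s/\theta}-1)\le2s(1-c).
\]
Put $\tau=sc$, and choose $\Theta$ with $\norm{\Theta-A-\eta I}\le\iota:=\min(\eta/2,\tau/8)$. Its eigenvalues lie in $[\eta/2,\theta_*]$, and its trace is as required.

We work in the coordinates fixed for $\Theta$. If $|y|\le r$ and $|y_i'|=e^{s/\theta_i}|y_i|$ for all $i$, then $|y'|\le2r$ and
\[
\ip{Ay',y'}\le\sum_i(\theta_i-\eta)|y'_i|^2+4\iota r^2\le\ip{Ay,y}+\bigl(2s(1-c)+5\iota\bigr)r^2.
\]
Write $H=\sum h_\nu y^\nu$. Cauchy's estimate on the torus of these points $y'$ gives
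\[
|h_\nu y^\nu|\le\exp\bigl(\tfrac\pi2\ip{Ay,y}-s|\nu|_\Theta+\pi sr^2-(\pi-2)\tau r^2\bigr).
\]
The sum of $e^{-s|\nu|_\Theta}$ over $|\nu|_\Theta>\pi r^2$ is $O(r^{2d}e^{-\pi sr^2})$. Since $\pi-2>1$, the truncation of the Taylor series to $|\nu|_\Theta\le\pi r^2$ satisfies the required bound with strict inequality for large $r$. We may then move its coefficients slightly into $\mathbb Q[i]$.
\end{proof}

Next, we show that the uniformity in Theorem~\ref{thm:cheeger} does not extend to signals with Gaussian decay.

\begin{proposition}\label{prop:gauss}
For every separated $\Lambda$, one has $\sup_{a\in\C^d}C_\Lambda(k_a)=\infty$.
\end{proposition}

\begin{proof}
Let $G=k_a+is$ with $s>0$. The distance from $G$ to $\C k_a$ is $s(1-e^{-\pi|a|^2})^{1/2}$. Letting $s\to0$ in \eqref{eq:stab}, we obtain by dominated convergence, whenever $C_\Lambda(k_a)$ is finite,
\[
1-e^{-\pi|a|^2}\le C_\Lambda(k_a)^2\sum_{\lambda\in\Lambda}\sin^2\bigl(\pi\im(\lambda\cdot\bar a)\bigr)e^{-\pi|\lambda|^2}.
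\]
Take $a=(2n,0,\dots,0)$ with $n\in\N$. By Dirichlet's theorem on simultaneous approximation, $n$ can be chosen so that any finitely many of the sines are arbitrarily small. The sum is then arbitrarily small as well.
\end{proof}

Finally, we verify that the bounds in \eqref{eq:main} are finite on a dense set.

\begin{proposition}\label{prop:dense}
Let $\Lambda$ be $D$-generic with $D>4$. The moderate signals with $\Afrak_\Lambda(F)>0$ are dense in $\Fock$.
\end{proposition}

\begin{proof}
Let $|\cdot|_1$ be the $\ell^1$-norm on $\R^{2d}$. For large $\ell$, put
\[
F_1=\sum_{c\in L}e^{-|c|_1}k_{\ell c},\qquad\omega(z)=e^{-|z|_1/\ell}.
\]
Then $|\wt F_1|\lesssim\omega$, and $|\wt F_1|\ge\omega/2$ on $\ell L$. Let $F=P+sF_1$, where $P$ is a polynomial and $s\ne0$. Such functions are dense in $\Fock$. They satisfy $|\wt F|\lesssim\omega$ everywhere, and $|\wt F|\gtrsim\omega$ at all but finitely many points of $\ell L$.

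Consequently, the functions $T_zF/\omega(z)$, $z\in\C^d$, form a normal family that does not have zero as a limit. It follows that $\sup_{B(z,1)}|\wt F|\asymp\omega(z)$. Thus $F$ is moderate, and $w_c\asymp\omega(c)^2$ by Lemma~\ref{lem:weights}. The weight $e^{-2|n|/\ell}$ on $\Z$ has a positive Cheeger constant, hence a spectral gap. Spectral gaps are preserved under products, so $\Afrak_\Lambda(F)>0$.
\end{proof}

\end{document}
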